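# Short proofs of surjunctivity for algebraic dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Ceccherini-Silberstein and Coornaert proved that an expansive action by automorphisms on a finite-dimensional compact connected group is surjunctive. We give a short proof that does not use the action: every continuous injection of such a group into itself is onto. We also prove their rigidity theorem, and the two surjunctivity criteria that depend on it, without van Kampen's lifting theorem. A final section proves their two criteria for $\mathbb Z^d$ without quoting the density of periodic points.

## 1. Introduction

Let a countable group $\Gamma$ act on a compact metrizable group $X$ by continuous automorphisms. The action is *surjunctive* if every continuous equivariant injection $X\to X$ is onto. It is *expansive* if some neighbourhood of the identity contains no orbit other than that of the identity.

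Write $\mathbb T=\mathbb R/\mathbb Z$. If $h$ is a function from a $\Gamma$-set to an abelian group and $p=\sum p_\gamma\gamma\in\mathbb Z[\Gamma]$, put
$$(ph)(z)=\sum_\gamma p_\gamma\, h(\gamma^{-1}z).$$
For abelian $X$, this makes the dual group $\widehat X$ a $\mathbb Z[\Gamma]$-module. A module is *torsion* if each element is killed by some $p\neq0$. The group $\Gamma$ *satisfies the $\ell^2$-zero-divisor conjecture* if $pk\ne0$ for all nonzero $p\in\mathbb C[\Gamma]$ and nonzero $k\in\ell^2(\Gamma)$.

The following statement collects Theorems 1.1, 1.3, 1.5, 1.6 and 1.7 of [BCC], in that order.

**Main Theorem.** *The action is surjunctive in each of these cases.*

1. *$X$ is connected and finite-dimensional, and the action is expansive.*
2. *$\Gamma=\mathbb Z^d$ and the action is expansive.*
3. *$\Gamma=\mathbb Z^d$, $X$ is abelian, and closed invariant subgroups satisfy the descending chain condition.*
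4. *$X$ is connected and abelian, the action is mixing for Haar measure, $\widehat X$ is a Noetherian torsion module, and $\Gamma$ satisfies the $\ell^2$-zero-divisor conjecture.*
5. *$X$ is connected and abelian, the action is mixing, $\widehat X$ is a finitely generated torsion module, and $\Gamma$ is torsion-free and either polycyclic-by-finite or abelian.*

### Previous proofs

The simplest proofs I know are those of [BCC]. For (1) and (2) they also appear in the earlier note [CC].

The proof of (1) has three stages. Lam's theorem [La] shows that $X$ is abelian. Bhattacharya's rigidity theorem [B1] shows that equivariant maps are affine. Duality and the formula $\dim X=\operatorname{rank}\widehat X$ then reduce the problem to linear algebra. The second stage rests on van Kampen's theorem [vK], which decomposes a continuous map $X\to\mathbb T$ into a constant, a character and a real-valued function.

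Cases (4) and (5) come from a second rigidity theorem [BCC, Theorem 3.1], which extends work of Bhattacharya and Ward [BW]. Its proof uses the existence and uniqueness of van Kampen's decomposition, and the compatibility of that decomposition with the module structure. The later rigidity argument in [CCL] also uses this decomposition.

Cases (2) and (3) are deduced from the theorems of Kitchens and Schmidt [KS] on density of periodic points.

### What is new

For (1), all three stages are replaced by one open-and-closed argument, which proves more.

**Theorem A.** *Every continuous injection of a finite-dimensional compact connected metrizable group into itself is onto.*

The proof uses the Peter–Weyl theorem and invariance of domain. It needs no dynamics, commutativity, rigidity or duality. The ingredients are classical and the statement may be folklore, but I know no reference for it.

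For (4) and (5), we lift the second difference of a map instead of decomposing the map. The lift exists simply because $X$ is connected. This removes van Kampen's theorem and the accompanying module lemma from the proof of the following result.

**Theorem B** ([BCC, Theorem 3.1], where $Y$ is also assumed connected). *Let $\Gamma$ satisfy the $\ell^2$-zero-divisor conjecture and act by continuous automorphisms on compact metrizable abelian groups $X$ and $Y$. Suppose that $X$ is connected, the action on $X$ is mixing, and $\widehat Y$ is a torsion module. Then every continuous equivariant map $f\colon X\to Y$ is affine, that is, $f-f(0)$ is a homomorphism.*

Sections 2 and 3 contain these two simplifications and are independent of each other. Section 4 is needed only for (2) and (3). There I keep the reduction to periodic points from [BCC] and prove the density results that it quotes. The argument for (3) is the standard one, and I claim no simplification of it.

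## 2. Proof of Theorem A and case (1)

The following description of $X$ is classical (see [P]). We include its proof.

**Lemma 1.** *Let $X$ be a finite-dimensional compact connected metrizable group. Every path component of $X$ is dense. There are an integer $n$ and a totally disconnected space $N$ such that every point of $X$ has an open neighbourhood homeomorphic to $\mathbb R^n\times N$.*

*Proof.* By Peter–Weyl, $X$ is the inverse limit of a sequence $G_1\leftarrow G_2\leftarrow\cdots$ of compact connected Lie groups and surjective homomorphisms. These homomorphisms are fibre bundles. So a continuous map from a cube into $G_i$ lifts successively to $G_{i+1},G_{i+2},\dots$, and hence to $X$.

Lifting paths that start at the identity shows that the path component of the identity maps onto every $G_i$. It is therefore dense, and so are its translates.

Lifting embedded cubes shows that $\dim G_i\le\dim X$. After dropping finitely many terms, we may thus assume that all the $G_i$ have the same dimension $n$. The kernel $N$ of $\pi\colon X\to G_1$ is then an inverse limit of finite groups, so it is totally disconnected.

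Let $s$ be a lift of a coordinate $n$-cube in $G_1$, and let $U\cong\mathbb R^n$ be the interior of that cube. Then $(u,k)\mapsto s(u)k$ is a homeomorphism $U\times N\to\pi^{-1}(U)$, with inverse $x\mapsto(\pi x,\,s(\pi x)^{-1}x)$. Translates of $\pi^{-1}(U)$ cover $X$. ∎

**Proof of Theorem A.** Let $\tau\colon X\to X$ be a continuous injection. Its image is compact, so by Lemma 1 it suffices to show that the image contains a path component. Let $c\colon[0,1]\to X$ be a path starting in $\tau(X)$. The set $J=c^{-1}(\tau(X))$ is closed and nonempty. We show that it is open.

Suppose $c(t)=\tau(x)$. Take an open neighbourhood $W\cong\mathbb R^n\times N$ of this point, and let $P\cong\mathbb R^n$ be the connected component of $W$ containing it. Choose an embedded open $n$-ball $B\ni x$ so small that $\tau(B)\subset W$. Since $B$ is connected, $\tau(B)\subset P$. By invariance of domain, $\tau(B)$ is open in $P$.

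Likewise, $c$ maps a small interval about $t$ into $W$, hence into $P$. It therefore maps a smaller interval about $t$ into $\tau(B)$. So $J$ is open, and $J=[0,1]$. ∎

Case (1) is a special case of Theorem A.

## 3. Proof of Theorem B and cases (4) and (5)

**Lemma 2.** *Let $X$ be a compact connected metric space with a base point $0$. Let $D\colon X\times X\to\mathbb T$ be continuous, with $D(x,0)=D(0,y)=0$ for all $x,y$. Then $D=H\bmod1$ for a continuous $H\colon X\times X\to\mathbb R$ with $H(0,0)=0$.*

*Proof.* Let $C_0(X,\mathbb R)$ and $C_0(X,\mathbb T)$ be the groups of continuous maps vanishing at $0$, with the uniform metrics. Reduction mod $1$ is injective on $C_0(X,\mathbb R)$, because $X$ is connected. It restricts to an isometry between the open balls of radius $1/4$ about $0$. So it identifies the topological group $C_0(X,\mathbb R)$ with an open, hence closed, subgroup of $C_0(X,\mathbb T)$.

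The continuous map $y\mapsto D(\cdot,y)$ sends $0$ to $0$. By connectedness it takes all its values in this subgroup, which gives $H$. ∎

This is the familiar fact that $\check H^1(X\wedge X;\mathbb Z)=0$. Lifting a defect of additivity is an old device for comparing maps with homomorphisms; compare [S]. The Fourier step below is that of [BCC], carried out on $X\times X$.

**Proof of Theorem B.** Let $\Gamma$ act diagonally on $X\times X$. We must show that the equivariant map
$$\Phi(x,y)=f(x+y)-f(x)-f(y)+f(0)$$
vanishes. Characters separate points, so it suffices to show that $D=\xi\circ\Phi$ vanishes for each $\xi\in\widehat Y$.

Choose $0\neq p\in\mathbb Z[\Gamma]$ with $p\xi=0$. Then $pD=(p\xi)\circ\Phi=0$. Let $H$ be the lift of $D$ given by Lemma 2. The function $pH$ is continuous and integer-valued on the connected space $X\times X$, and it vanishes at the origin. Hence $pH=0$.

For a character $\chi$, write $e_\chi=e^{2\pi i\chi}$. The group $\Gamma$ is torsion-free, since an element $\gamma$ of finite order $m>1$ would give $(1-\gamma)(1+\gamma+\dots+\gamma^{m-1})=0$. So for $\gamma\ne1$ and $0\neq\psi\in\widehat X$, mixing gives $\langle e_{\gamma^j\psi},e_\psi\rangle\to0$ as $j\to\infty$. In particular $\gamma\psi\ne\psi$. Thus $\Gamma$ acts freely on the nonzero characters of $X$, and hence on those of $X\times X$.

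Fix a nonzero character $\chi$ of $X\times X$. The functions $e_{\gamma\chi}$, $\gamma\in\Gamma$, are orthonormal. By Bessel's inequality,
$$k(\gamma)=\langle H,e_{\gamma\chi}\rangle$$
defines an element of $\ell^2(\Gamma)$. Invariance of Haar measure gives
$$(pk)(\gamma)=\sum_\sigma p_\sigma\langle H,e_{\sigma^{-1}\gamma\chi}\rangle=\langle pH,e_{\gamma\chi}\rangle=0.$$
Therefore $k=0$, and so $\langle H,e_\chi\rangle=0$. As this holds for every $\chi\neq0$, the continuous function $H$ is constant. Hence $H=0$ and $D=0$. ∎

**Proof of (4) and (5).** We conclude as in [BCC]. In case (5), $\Gamma$ satisfies the $\ell^2$-zero-divisor conjecture, because every torsion-free elementary amenable group does (Linnell [Li, Theorem 2]).

In both cases, then, Theorem B shows that a continuous equivariant injection has the form $\tau=a+\tau(0)$, where $a$ is an injective equivariant endomorphism. Its dual $\widehat a$ is a surjective endomorphism of the module $\widehat X$. It suffices to show that $\widehat a$ is injective, for then $a$ and $\tau$ are onto.

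If $\widehat X$ is Noetherian, the kernels of the powers of $\widehat a$ stabilize, and surjectivity forces $\ker\widehat a=0$. This proves (4). It also proves (5) for polycyclic-by-finite $\Gamma$, since $\mathbb Z[\Gamma]$ is then Noetherian [H2].

For abelian $\Gamma$, use the standard fact that a surjective endomorphism of a finitely generated module over a commutative ring is injective [V, Proposition 1.2]. ∎

## 4. Actions of $\mathbb Z^d$: cases (2) and (3)

Let $\Gamma=\mathbb Z^d$. A point or set is *periodic* if it is preserved by a subgroup $\Lambda$ of finite index. Write $X^\Lambda$ for the group of $\Lambda$-fixed points. Since $\Gamma$ is abelian, in this section we may let $r\in\mathbb Z[\Gamma]$ act on characters by $r\chi=\chi\circ r$.

### Reduction to periodic points

Let $\Lambda$ have finite index. In case (2), a point of $X^\Lambda$ close to the identity has its whole orbit close to the identity. So $X^\Lambda$ is discrete, hence finite. In case (3), the module $\widehat X$ is Noetherian. The dual of $X^\Lambda$ is thus finitely generated over $\mathbb Z[\Gamma/\Lambda]$, hence over $\mathbb Z$.

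In both cases $X^\Lambda$ is a compact Lie group. A continuous equivariant injection $\tau$ maps it into itself. The image is open and closed by invariance of domain, and has the same finite number of components as $X^\Lambda$. So $\tau(X^\Lambda)=X^\Lambda$.

Since $\tau(X)$ is closed, it remains to show that periodic points are dense. The next lemma does this in case (3).

**Lemma 3.** *Let $\Lambda\cong\mathbb Z^d$ act by continuous automorphisms on a compact abelian group $Z$. If $M=\widehat Z$ is finitely generated over $R=\mathbb Z[\Lambda]$, then periodic points are dense in $Z$.*

*Proof.* Let $0\ne\chi\in M$, and choose a maximal ideal $\mathfrak m$ containing its annihilator. No element of $1+\mathfrak m$ kills $\chi$, so Krull's intersection theorem gives $\chi\notin\mathfrak m^jM$ for some $j$.

The field $R/\mathfrak m$ is a finitely generated ring, hence finite. So $M/\mathfrak m^jM$ is finite. Its dual is a finite invariant subgroup of $Z$ on which $\chi$ is nonzero. Thus no nonzero character vanishes on the subgroup of periodic points. ∎

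### Periodic cosets

Let $G$ be a compact Lie group. A *group shift* is a closed shift-invariant subgroup $N\le G^\Gamma$. Call $N$ *good* if periodic points are dense in every periodic coset $xN\subset G^\Gamma$. Two observations allow induction on $G$.

**(a)** *If $K\le G$ is closed and $N\le K^\Gamma$ is good in $K^\Gamma$, then $N$ is good in $G^\Gamma$.*

Indeed, if $xN$ is periodic, so is the function $\gamma\mapsto x_\gamma K$. Choose a periodic $z\in G^\Gamma$ with $z_\gamma K=x_\gamma K$ for all $\gamma$. Then $z^{-1}xN$ is a periodic coset in $K^\Gamma$, and multiplication by $z$ preserves periodicity.

**(b)** *Let $K$ be a closed normal subgroup of $G$. If $N\cap K^\Gamma$ and the image $\bar N\le(G/K)^\Gamma$ are good, then so is $N$.*

Indeed, the map $xN\to\bar x\bar N$ is open. If $xN$ is periodic, each of its nonempty open subsets therefore meets the fibre over some periodic point. That fibre is a periodic coset of $N\cap K^\Gamma$.

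The next proof makes a coset torsion and then open; compare [B2, §2].

**Lemma 4.** *A group shift $N\le G^\Gamma$ is good if $G$ is finite abelian. It is also good if $G$ is a torus and $N^\Lambda$ is finite for every $\Lambda$ of finite index.*

*Proof.* Let $\Lambda$ have finite index and preserve $x+N$. Suppose first that $mx\in N$ for some $m\ge1$, as always happens for finite $G$. Then $x+N$ is open in the compact $\Lambda$-invariant group $Z=N+\mathbb Zx$. The dual of $Z$ is a quotient of $\bigoplus_\Gamma\widehat G$, so it is finitely generated over $\mathbb Z[\Lambda]$. Lemma 3 applies.

Now let $G$ be a torus, and let $I$ be the augmentation ideal of $\mathbb Z[\Lambda]$. We have $Ix\subset N$. The module $M=\widehat N$ is finitely generated, and $M/IM=\widehat{N^\Lambda}$ is finite. So $eM\subset IM$ for some integer $e\ge1$. By the determinant trick, there are a power $m$ of $e$ and an element $r\in m+I$ with $rM=0$, that is, $rN=0$.

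Since $Irx=rIx=0$, the point $rx$ is $\Lambda$-fixed. The $\Lambda$-fixed points of $G^\Gamma$ form a torus, so $rx=mz$ for some $\Lambda$-fixed $z$. Then $m(x-z)=(m-r)x\in N$. Apply the first paragraph to $x-z+N$ and translate by $z$. ∎

**Lemma 5.** *If $G$ is finite, every group shift $N\le G^\Gamma$ is good.*

*Proof.* Induct on $|G|$. By (a), (b) and Lemma 4, we may assume that $G$ is nonabelian simple and that every coordinate projection $N\to G$ is onto.

Call two coordinates equivalent if their projections have the same kernel. By shift invariance, the classes are the cosets of a subgroup $\Delta\le\Gamma$.

Any $j$ pairwise inequivalent projections map $N$ jointly onto $G^j$, as observed by P. Hall [H1]. Otherwise, for a minimal such $j$, the kernel of the surjection $N\to G^{j-1}$ would have proper normal, hence trivial, image under the last projection. That projection would factor through $G^{j-1}$. This is impossible, because the only maximal normal subgroups of $G^{j-1}$ are the coordinate kernels.

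By compactness, $N$ is the product of its restrictions to the classes $B\in\Gamma/\Delta$. So each coset $C$ of $N$ is a product $\prod_BC_B$ with $|C_B|=|G|$.

Let $\Lambda$ have finite index and preserve $C$. The group $\Delta_0=|G|!\,(\Lambda\cap\Delta)$ acts trivially on every $C_B$ and has finite index in $\Delta$. Let $F\subset\Gamma$ be finite and nonempty. Since $\Gamma/\Delta_0$ is residually finite, there is a finite-index subgroup $\Lambda'\le\Lambda$ with
$$\Lambda'\cap(F-F+\Delta)\subset\Delta_0 .$$
Distinct classes meeting $F$ then lie in distinct $\Lambda'$-orbits, and the stabilizer in $\Lambda'$ of any class $B$ acts trivially on $C_B$.

We may therefore prescribe elements of $C_B$ freely on one class from each $\Lambda'$-orbit, including all the classes meeting $F$, and extend to a $\Lambda'$-fixed point of $C$. So every point of $C$ agrees on $F$ with a periodic point of $C$. ∎

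### Proof of (2)

By Peter–Weyl, there is a continuous homomorphism $\rho$ from $X$ onto a compact Lie group $G$ whose kernel lies in a neighbourhood witnessing expansivity. The map $x\mapsto(\rho(\gamma x))_\gamma$ identifies $X$ with a group shift in $G^\Gamma$ whose coordinate projections are onto.

We check that the identity component $G^0$ is a torus; this also follows from [La]. Suppose instead that the Lie algebra $\mathfrak g$ has a simple ideal $\mathfrak s$. Choose $v\in\mathfrak s$ of small Killing norm $\varepsilon>0$, and let $E$ be the closed $\varepsilon$-ball in $[\mathfrak g,\mathfrak g]$.

For finite $F\ni0$, let $\mathfrak h$ be the Lie algebra of the image of $X$ in $G^F$. Each coordinate projection $\mathfrak h\to\mathfrak g$ is onto. It therefore sends each simple ideal either to $0$ or isomorphically onto a simple ideal, in which case it preserves the Killing norm. Since $\mathfrak h$ is reductive, one of its simple ideals maps onto $\mathfrak s$ at coordinate $0$.

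Lift $v$ to that ideal and exponentiate. This gives $x\in X$ with $x_0=\exp v\neq1$ and $x_\gamma\in\exp E$ for all $\gamma\in F$. By compactness, some $x\in X$ has these properties for $F=\Gamma$. For small $\varepsilon$ this contradicts expansivity.

So $G^0$ is a torus. The group shift $X\cap(G^0)^\Gamma$ is good by Lemma 4 and (a), and the image of $X$ in $(G/G^0)^\Gamma$ is good by Lemma 5. By (b), $X$ is good. In particular, its periodic points are dense. This proves (2) and completes the proof of the Main Theorem. ∎
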